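\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}

\title{Local actions and quantization of the Teukolsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the Teukolsky equation follows from a local action when higher
derivatives, auxiliary fields, gauge symmetries and invertible differential
changes of variables are all allowed. For nonzero spin it does not, in any open
region of the Kerr space-time, even if finitely many modes are added or removed.

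We then quantize without an action, requiring only that radiation at infinity
commute with radiation on the horizon. On a rotating subextremal black hole such
a quantization can be free of ghosts if and only if $|s|\le2$. The proof uses a
high frequency formula for the Starobinsky constant, valid for every spin.
\end{abstract}
\begin{flushleft}
Classification: 04.60.Ds, 04.62.+v, 04.70.-s
\end{flushleft}

\section{Introduction}
Several routes to a quantum theory of gravitons on a rotating black hole have
been explored. Candelas, Chrzanowski and Howard \cite{CCH} expanded the perturbed
metric in modes. Iuliano and Zahn \cite{IZ} quantized the Teukolsky scalars
themselves, and H\"afner and Klein \cite{HK} have constructed a Hadamard Unruh
state for them. These scalars are attractive because they are gauge invariant and
obey an unconstrained wave equation \cite{Teuk}.

Perj\'es and Luk\'acs \cite{PL} proposed taking a single Teukolsky scalar as the
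canonical coordinate. They found that no real first order Lagrangian of
Klein--Gordon type in this scalar gives the equation, and they quote Anco for the
observation that the operator is not self-adjoint. Treating the offending terms
as a perturbation led them to unstable gravitons. The usual way around the
difficulty is to double the field, since the equations of spin weights $s$ and
$-s$ together have an action \cite{Wald,Toth}. The surplus degrees of freedom
must then be removed again \cite{IZ,HK}.

Lack of self-adjointness, however, is a property of one way of writing an
equation. Massive higher spin fields acquire an action once auxiliary fields are
added, and Maxwell's equations do so once a gauge potential is introduced. The
earlier arguments leave such possibilities open. A recent review \cite{RSS}
records that no way is known of reaching the Kerr master equation by canonically
normalizing the linearized Einstein--Hilbert action. The general construction in
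\cite{Khav} gives Lagrangians whose equations may be weaker than the original
ones. Sharapov and Shcherbatov \cite{SS} used homological algebra to study
auxiliary fields for equations with constant coefficients, but their criterion,
projective dimension one, is met by the Teukolsky equation.

In Section~\ref{se:lag} we exclude all these local possibilities. The
obstruction is the curvature of the real part of the Teukolsky connection. For
several Teukolsky fields it forces the spin weights to add up to zero, so the
usual doubling is the only possible pairing.

Commutation relations must therefore come from another principle. In
Section~\ref{se:quant} we impose causality on the asymptotic amplitudes, and find
that the absence of ghosts is decided by the sign of the radial Starobinsky
constant. Casals and Teixeira da Costa \cite{CT} showed that this constant is
positive for $|s|\le2$. Working from explicit expressions for individual spins,
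they discovered that it can be negative for higher spin. We know of no proof
covering all spins, and we give one in Section~\ref{se:sign}. It follows that the
graviton has the highest spin for which the Teukolsky field can be quantized in
this way.

\section{Can any local action lead to the Teukolsky equation?}\label{se:lag}
The conventions are collected in the Appendix. We consider the wider class of
systems
\begin{equation}\label{eq:P}
Pu=(\Box+2W^i\nabla_i+V)u=0,
\end{equation}
where $u$ has $n$ scalar components and $W^i$, $V$ are $n\times n$ matrices. The
Teukolsky equation \eqref{eq:teuk}, together with its complex conjugate, is the
case $u=(\psi,\overline\psi)$, $W^i=\mathrm{diag}(s\Gamma^i,s\overline\Gamma{}^i)$.

We first say what it means for an action to describe \eqref{eq:P}. Fix a point
of space-time. Let $\mathcal O$ be the ring of complex power series at this
point, either convergent or formal, and let $\D$ be the ring of differential
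operators over $\mathcal O$. The linear local observables of \eqref{eq:P} are
rows of operators applied to $u$, modulo the field equation. They form the left
module
\[\T=\D^n/\D^nP.\]
This module is unchanged by invertible differential substitutions and by the
introduction of auxiliary fields.

Let $\mathcal L$ be a real quadratic Lagrangian, of any finite order, in any
number $k$ of fields $h$. Its field equations are $Eh=0$ with $E^t=E$, where $t$
is the formal transpose with respect to $\sqrt{-g}\,d^4x$. A gauge symmetry is a
column of operators annihilated by $E$. Since $\D$ is Noetherian, these columns
are generated by the columns of one $k\times k'$ matrix $G$. The gauge invariant
observables are
\[\I=\{o\in\D^k: oG=0\}/\D^kE\ \subset\ \M=\D^k/\D^kE.\]

For a finitely generated module $Z$ we write $\Ext^iZ$ for $\Ext^i_\D(Z,\D)$,
made into a left module by transposition. Let $j(Z)$ be the least $i$ with
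$\Ext^iZ\ne0$, and put $j(0)=\infty$. We use the following standard facts
\cite{Bjork}. The number $j(Z)$ is the codimension of the characteristic variety
of $Z$ in phase space, and for every submodule $Z'$
\begin{equation}\label{eq:aus}
j(Z)=\min\{j(Z'),j(Z/Z')\},\qquad j(\Ext^iZ)\ge i.
\end{equation}
We call $Z$ \emph{negligible} if $j(Z)\ge3$. A system of finite type, whose
solutions depend on finitely many constants, has $j\ge4$ and is negligible.

We say that $\mathcal L$ \emph{describes} \eqref{eq:P} if there are a finitely
generated module $\mathcal S$ and maps $\mathcal S\to\T$, $\mathcal S\to\I$ with
negligible kernels and cokernels. The basic case is $\I\cong\T$. The extra
freedom allows for discrepancies such as changes of mass and angular momentum.

The definition also covers Lagrangians with merely smooth coefficients whose
equations are related to \eqref{eq:P} by differential operators that are mutually
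inverse modulo the equations. Taylor expansion then gives $\M\cong\T$ over formal
series. As $\Hom(\T,\D)=0$, there is no gauge symmetry and $\I=\M$.

\begin{theorem}\label{th:lag}
If a local Lagrangian describes \eqref{eq:P}, then the one-form $\tr W_i\,dx^i$
is closed. For $s\neq0$ and any $M$ and $a$, no local Lagrangian describes the
Teukolsky equation at any point of the Boyer--Lindquist chart.
\end{theorem}

The proof has two steps. An action makes the module self-dual, and the curl of
$\tr W$ depends only on the module.

\begin{lemma}\label{le:dual}
If $\mathcal L$ describes \eqref{eq:P}, then $\T$ is isomorphic to
$\T'=\D^n/\D^nP^t$.
\end{lemma}
\begin{proof}
The principal symbol of $P$ is $p=g^{ij}\xi_i\xi_j$ times the unit matrix. Hence
$0\to\D^n\to\D^n\to\T\to0$ is exact and $\Ext^1\T=\T'$. Applying $\Hom(Z,\cdot)$
to this sequence gives
\begin{equation}\label{eq:van}
\Hom(Z,\T)=0\ \text{ if }j(Z)\ge2,\qquad \Ext^1_\D(Z,\T)=0\ \text{ if }j(Z)\ge3,
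\end{equation}
and the same holds for $\T'$. By the long exact sequences, a map with negligible
kernel and cokernel induces an isomorphism on $\Ext^1$. Thus $\Ext^1\I\cong\T'$.

Since $E^t=E$, the rows of $G^t$ generate all identities among the field
equations. So
$\D^{k'}\xrightarrow{G^t}\D^k\xrightarrow{E}\D^k\to\M\to0$ is exact. Dualizing
and transposing it, we find $\Ext^1\M=\I$.

Next, $\M/\I$ is isomorphic to $\D^kG\subset\D^{k'}$. With
$\mathcal C=\D^{k'}/\D^kG$ we have $\Ext^i(\M/\I)=\Ext^{i+1}\mathcal C$ for
$i\ge1$. The inclusion $\I\subset\M$ therefore gives an exact sequence
\[\Ext^2\mathcal C\longrightarrow\I\longrightarrow\T'\longrightarrow\Ext^3\mathcal C.\]
By \eqref{eq:aus}, the composite $\mathcal S\to\I\to\T'$ has a kernel with
$j\ge2$ and a negligible cokernel. By \eqref{eq:van} it vanishes on the kernel of
$\mathcal S\to\T$, and it extends from the image of $\mathcal S$ to a map
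$\T\to\T'$.

The kernel of this last map has $j\ge2$, so it vanishes by \eqref{eq:van}. Its
cokernel $Z$ is negligible, so $0\to\T\to\T'\to Z\to0$ splits. Then $Z$ embeds in
$\T'$ and vanishes too.
\end{proof}

For the second step we adapt the usual proof that the characteristic cycle does
not depend on the filtration. We also keep track of the transport equation along
null geodesics, an idea from the theory of systems with regular singularities
\cite{KO,DS}.

\begin{lemma}\label{le:trace}
If two systems of the form \eqref{eq:P} have isomorphic modules, then
$\tr W_i-\tr W'_i$ is a gradient.
\end{lemma}
\begin{proof}
Let $\R=\mathcal O[\xi]/(p)$. This hypersurface is singular only along $\xi=0$,
which has codimension three. By Serre's criterion the graded ring $\R$ is a
normal domain, and its units are those of $\mathcal O$. Let $Q$ be its field of
fractions. Commutation with $\Box$ induces on symbols the derivation
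$X=(\partial p/\partial\xi_i)\partial_{x^i}-(\partial p/\partial x^i)\partial_{\xi_i}$,
which acts on $\R$ and on $Q$.

Consider finitely generated $\R$-modules $Y$ with a $\mathbb C$-linear map
$\theta$ such that $\theta(fy)=(Xf)y+f\theta y$. Choose $y_1,\dots,y_d\in Y$
forming a basis of $Y\otimes Q$, and let $\Theta$ be the matrix of $\theta$ in
this basis. Define
\[\chi(Y)=\Bigl(\dv\bigl(Y/\textstyle\sum\R y_i\bigr),\ \tr\Theta\Bigr)
\quad\text{modulo the pairs }(\dv f,\ Xf/f),\quad f\in Q^\times.\]
Here the divisor of a torsion module is the formal sum of its lengths at the
primes of height one.

Replacing $y$ by $Ly$, where $L$ is a matrix over $\R$ with $f=\det L\ne0$, adds
$(\dv f,Xf/f)$ to the pair. Any two choices have a common replacement of this
kind, so $\chi$ is well defined. It is additive on short exact sequences
compatible with $\theta$. To see this, take a basis for the submodule together
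with lifts of a basis for the quotient. The torsion quotients then form an exact
sequence, and $\Theta$ is block triangular.

Let $F_k\subset\T$ consist of the observables of order at most $k$ in $u$.
Equation \eqref{eq:P} gives
\begin{equation}\label{eq:reg}
\Box F_k\subset F_{k+1}.
\end{equation}
For any good filtration with this property, $\gr F$ is a finitely generated
$\R$-module on which $\Box$ induces a map $\theta$ as above. For our $F$, the
module $\gr F$ is free on the components of $u$, and
\begin{equation}\label{eq:chi}
\chi(\gr F)=(0,\,-2\tr W^i\xi_i).
\end{equation}

The second system gives another such filtration $F'$ of the same module. Put
$F^{(l)}_k=F_k+F'_{k+l}$. Each $F^{(l)}$ is good and satisfies \eqref{eq:reg}. It
equals $F$ for $l\ll0$, and a shift of $F'$ for $l\gg0$. Two neighbours
$U=F^{(l)}$ and $U'=F^{(l+1)}$ satisfy $U_k\subset U'_k\subset U_{k+1}$. With
$Y=\bigoplus U'_k/U_k$ and $Y'=\bigoplus U_{k+1}/U'_k$ we obtain exact sequences
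\[0\to Y\to\gr U\to Y'\to0,\qquad 0\to Y'\to\gr U'\to Y\to0,\]
both compatible with $\theta$. Hence $\chi(\gr U)=\chi(\gr U')$, and finally
$\chi(\gr F)=\chi(\gr F')$.

By \eqref{eq:chi}, there is an $f\in Q^\times$ with $\dv f=0$ and
$2(\tr W^i-\tr W'^i)\xi_i=Xf/f$. Normality makes $f$ a unit of $\R$, hence a
function of $x$ alone. Then $Xf=2g^{ij}\xi_i\partial_jf$, and
$\tr W_i-\tr W'_i=\partial_i\log f$.
\end{proof}

To prove Theorem~\ref{th:lag}, note that $P^t$ has the form \eqref{eq:P} with
$W^i$ replaced by minus its matrix transpose. The two lemmas show that $2\tr W_i$
is a gradient. For the Teukolsky system $\tr W_i=2sB_i$, where
$B=\mathrm{Re}\,\Gamma$. From \eqref{eq:gamma}, using $l_t=1$,
\[B_t=\frac{r+M}{\Sigma}-\frac{4Mr^2}{\Sigma^2}.\]
Since $B$ is stationary, $(dB)_{rt}=\partial_rB_t$. This analytic function
behaves as $-r^{-2}$ for large $r$, so its Taylor series vanishes at no point.
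The theorem follows.

For several Teukolsky fields of weights $s_1,\dots,s_d$ we have
$\tr W=2(s_1+\dots+s_d)B$. An action can therefore exist only if
\[s_1+\dots+s_d=0.\]
This remains true after adding potentials, or first order couplings between
different fields, since these do not change the trace. A pair of uncoupled
equations thus has an action exactly when the weights are opposite, the action
being $\mathrm{Re}\int\sqrt{-g}\,\psi_{-s}\mathsf T_s\psi_s$ \cite{Toth}. The
complex Lagrangian of \cite{PL} is of this doubled type. Varying $\psi$ in it
gives the weight $-s$ equation for $\overline\psi$, rather than the conjugate
equation.

The threshold $j\ge3$ cannot be lowered to $j\ge2$. For the Maxwell action,
$\psi=\phi_0$ defines a map $\T\to\I$ with $s=1$. Its cokernel is the Maxwell
system with $\phi_0=0$. In each chiral half the characteristic variety of this
cokernel lies in $l\cdot\xi=m\cdot\xi=0$ or its conjugate, so $j\ge2$. The map is
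injective, because each half of $\I$ has $j=1$, while proper quotients of either
summand of $\T$ have $j\ge2$. Accordingly, the theorem does not forbid actions
reached by non-invertible transformations, such as the Regge--Wheeler action at
$a=0$. Nor does it concern non-local actions.

\section{Quantization without an action}\label{se:quant}
From now on $0<|a|<M$, and $N=2s$ is a positive integer. We use the equation of
weight $-s$. Multiplication by $\Delta^s$ and the reflection
$(t,\varphi)\to(-t,-\varphi)$ turn the equation of weight $s$ into this one.

We begin with the Teukolsky--Starobinsky identity for arbitrary spin
\cite{KMW}, in the determinant form found by Fiziev \cite{Fiz}. The Leibniz rule
applied to \eqref{eq:H} gives
\begin{equation}\label{eq:int}
\partial_r^NH_{-s}=H_s\partial_r^N.
\end{equation}
Hence $H_{-s}$ preserves the space $\mathcal P$ of polynomials of degree less
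than $N$. By \eqref{eq:int} and \eqref{eq:normal}, the antilinear map
\[\tau R=\Delta^s\,\overline{\Phi\,\partial_r^N(\Phi^{-1}R)}\]
commutes with the radial operator $\Phi H_{-s}\Phi^{-1}$. For real $\omega\ne0$
its square acts on radial solutions as the Starobinsky constant
\begin{equation}\label{eq:C}
C(\Lambda)=\det\bigl(\Lambda-H_{-s}|_{\mathcal P}\bigr).
\end{equation}

Indeed, $\Phi^{-1}\tau^2\Phi$ is an operator of order $2N$ with rational
coefficients and leading coefficient $\Delta^N$. An operator of order $k$
commuting with $H_{-s}$ has leading coefficient proportional to $\Delta^{k/2}$,
which is rational only for even $k$. By successive subtraction,
$\Phi^{-1}\tau^2\Phi$ is a monic polynomial of degree $N$ in $H_{-s}$. This
polynomial annihilates $\mathcal P$. As
$H_{-s}r^k=2i\omega(k+1-N)r^{k+1}+\dots$, the vector $1$ is cyclic in
$\mathcal P$, and the polynomial must be \eqref{eq:C}.

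Fix an angular mode $(\ell,m)$. At infinity we use the radial solutions
\[R_{\rm in}\sim\Phi^{-1}r^{-1},\qquad R_{\rm out}\sim\Phi\,r^{N-1},\]
defined by their full asymptotic series in $1/r$. They depend analytically on
$\omega\ne0$, and each decays exponentially along one half of the imaginary
$r$ axis \cite{Olver}. From the leading term of $\tau R_{\rm in}$ and from
$\tau^2=C$,
\begin{equation}\label{eq:tau}
\tau R_{\rm in}=(2i\omega)^NR_{\rm out},\qquad
\tau R_{\rm out}=(-2i\omega)^{-N}C\,R_{\rm in}.
\end{equation}
Since the antilinear map $\tau\neq0$ commutes with $\tau^2$, the constant $C$ is
real for real $\Lambda$.

The solution falling into the horizon is $R_{\rm dn}=\Delta^s\Phi^{-1}v$, with
$v$ analytic at $r_+$ and $v(r_+)=1$. Put $\kappa=K(r_+)/(r_+-r_-)$. For
$\kappa\ne0$, $R_{\rm up}=\tau R_{\rm dn}$ is $\Phi$ times an analytic function
that does not vanish at $r_+$. It is thus the solution emerging from the horizon.
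Write
\[R_{\rm dn}=\alpha R_{\rm in}+\beta R_{\rm out}.\]

\begin{lemma}\label{le:gen}
The zeros of $\alpha\beta$ on the real set $\omega\ne0$ are isolated.
\end{lemma}
\begin{proof}
By analyticity it suffices to treat small $\omega$ of either sign, where
$\Lambda$ is close to $\ell(\ell+1)>s^2$. Continue $w=\Delta^{(1-s)/2}R$ along
large circles to the rays $r=\pm iy$. There \eqref{eq:normal} becomes
\[w_{yy}=\Bigl[\omega^2\mp\frac{2s\omega}{y}+\frac{\Lambda}{y^2}
+O\Bigl(\frac{\omega^2+y^{-2}}{y}\Bigr)\Bigr]w.\]
The bracket has positive real part for $y\ge y_0$, uniformly for small $\omega$.
So $|w|^2$ is convex there, and it is non-increasing for a decaying solution.

At $\omega=0$, the operator in the equation for $v$ is triangular on polynomials,
with distinct diagonal entries $(k+s)(k+s+1)$. Hence $v$ is a polynomial of
degree $\ell-s$, and the function $w$ belonging to $R_{\rm dn}$ grows as
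$r^{\ell+1}$. Thus $\partial_y|w|^2>0$ at some $y_1>y_0$ on both rays. This
persists for small $\omega$, so $R_{\rm dn}$ is proportional neither to
$R_{\rm in}$ nor to $R_{\rm out}$.
\end{proof}

We work on the open set of frequencies where $\omega\kappa\alpha\beta\ne0$, and
set
\[\rho=\beta/\alpha,\qquad\epsilon=C/(2\omega)^{2N},\qquad\mu=\epsilon|\rho|^2.\]
By \eqref{eq:tau},
$R_{\rm up}=(2i\omega)^N\overline\alpha\,(R_{\rm out}+\epsilon\overline\rho R_{\rm in})$.
Up to nonzero factors, the horizon amplitudes of the solution
$b_{\rm in}R_{\rm in}+b_{\rm out}R_{\rm out}$ are therefore
\begin{equation}\label{eq:amp}
b_{\rm up}=b_{\rm out}-\rho\,b_{\rm in},\qquad
b_{\rm dn}=b_{\rm in}-\epsilon\overline\rho\,b_{\rm out}.
\end{equation}

In a quantization the amplitudes become operator valued distributions in
$\omega$, defined with their adjoints on a common invariant dense domain in a
Hilbert space. Brackets denote commutators for integer spin and anticommutators
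otherwise. No signal passes between past null infinity and the past horizon, or
between their future counterparts. We accordingly call the quantization
\emph{causal} if, for every $(\ell,m)$,
\begin{equation}\label{eq:causal}
[b_{\rm in}(\omega),b_{\rm up}(\omega')^\dagger]=0,\qquad
[b_{\rm dn}(\omega),b_{\rm out}(\omega')^\dagger]=0.
\end{equation}
We call it \emph{ghost-free} if $[b_{\rm in}(f),b_{\rm in}(f)^\dagger]$ and
$[b_{\rm out}(f),b_{\rm out}(f)^\dagger]$ are non-negative and nonzero for every
test function $f\ne0$ supported in $\omega>0$. In a Fock representation these
brackets are the squared norms of one-particle states at infinity. We do not
assume that the brackets are numbers, that they are stationary, or that they come
from an action.

\begin{theorem}\label{th:spin}
For $0<|a|<M$, the Teukolsky field has a causal ghost-free quantization if and
only if $s\le2$.
\end{theorem}
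\begin{proof}
Let $\mathsf B_{\rm in}=[b_{\rm in}(\omega),b_{\rm in}(\omega')^\dagger]$, and
define $\mathsf B_{\rm out}$ likewise. A prime denotes evaluation at $\omega'$.
By \eqref{eq:amp} and \eqref{eq:causal},
\[\overline{\rho'}\,\mathsf B_{\rm in}
=[b_{\rm in}(\omega),b_{\rm out}(\omega')^\dagger]
=\epsilon\overline\rho\,\mathsf B_{\rm out}.\]
Hence $\rho\overline{\rho'}\,\mathsf B_{\rm in}=\mu\mathsf B_{\rm out}$. Both
$\rho\overline{\rho'}\,\mathsf B_{\rm in}$ and $\mathsf B_{\rm out}$ are
Hermitian kernels, so $(\mu-\mu')\mathsf B_{\rm out}=0$.

Let $s>2$. We show in Section~\ref{se:sign} that $C<0$ for some $(\ell,m)$ and
some $\omega>0$. By continuity and Lemma~\ref{le:gen}, there is an interval of
positive frequencies on which $\mu<0$. Put $\nu=\sqrt{-\mu}$ there. Dividing by
the smooth positive function $\nu+\nu'$ gives $(\nu-\nu')\mathsf B_{\rm out}=0$,
so that $\mu\mathsf B_{\rm out}=-\nu\nu'\mathsf B_{\rm out}$. For every $f$
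supported in this interval we obtain
\begin{equation}\label{eq:ghost}
[b_{\rm in}(\rho f),b_{\rm in}(\rho f)^\dagger]
+[b_{\rm out}(\nu f),b_{\rm out}(\nu f)^\dagger]=0.
\end{equation}
If both terms are non-negative, both vanish. So no causal quantization is
ghost-free.

Let $s\le2$. Then $C>0$ at every real frequency and angular eigenvalue
\cite[Lemma 3.5]{CT}. Evaluating the constant Wronskian
$\Delta^{1-s}(R_{\rm dn}\partial_rR_{\rm up}-R_{\rm up}\partial_rR_{\rm dn})$
at infinity and at the horizon gives
\[(2i\omega)^{N+1}|\alpha|^2(1-\mu)=(r_+-r_-)^{N+1}\prod_{k=-s}^{s}(k+2i\kappa).\]
Thus $1-\mu$ is positive for half-integer $s$, and has the sign of $\omega\kappa$
for integer $s$. Put $\eta=1$ in the first case and $\eta=\mathrm{sgn}\,\omega$
in the second. For each $(\ell,m)$ take independent oscillators with
\[[b_{\rm in},b_{\rm in}'^\dagger]=\eta\epsilon\,\delta(\omega-\omega'),\qquad
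[b_{\rm up},b_{\rm up}'^\dagger]=\eta(1-\mu)\,\delta(\omega-\omega').\]
These relations have a Fock representation. The anticommutators are positive, and
where a commutator is negative we interchange creation and annihilation
operators. Equation \eqref{eq:amp} then gives
$\mathsf B_{\rm out}=\eta\,\delta(\omega-\omega')$, as well as the second
condition in \eqref{eq:causal}.
\end{proof}

The construction for $s\le2$ is the familiar mode quantization
\cite{Unruh,CCH,IZ}, which we have included to show that the bound is attained.
Its Hamiltonian is self-adjoint and conserves particle number, so the free
gravitons do not decay. The new part of the theorem is the obstruction
\eqref{eq:ghost}. It differs from Buchdahl's obstruction for higher spins
\cite{Buch}, which concerns the consistency of constraints. Here there are no
constraints, and the classical Cauchy problem is well posed for every spin.

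\section{The sign of the Starobinsky constant. High frequency modes}\label{se:sign}
It remains to find modes with $C<0$. The separated equations are invariant under
$(a,m,x)\to(-a,-m,-x)$, so we may take $a>0$.

\begin{theorem}\label{th:asy}
Fix $m\ge s$ and an integer $0\le n<N$, and put $q=2n-N+1$. For all large
positive $\omega$, the angular equation has an eigenvalue
$\Lambda=-2aq\omega+O(1)$ at which
\begin{equation}\label{eq:asy}
\begin{aligned}
C={}&(-1)^{n+1}2^{2N-7}\,n!\,(N-1-n)!\;q\,(5q^2-3N^2+7)\,M^2a^{N-4}\omega^{N-2}\\
&+O(\omega^{N-3}).
\end{aligned}
\end{equation}
\end{theorem}
\begin{proof}
We first locate the roots of \eqref{eq:C}. Write
$H_{-s}=\omega H^{(0)}+H^{(1)}+MH^{(2)}$, where
\[H^{(0)}=2i\bigl[(r^2+a^2)\partial_r-(N-1)r\bigr],\qquad
H^{(2)}=-2r\partial_r^2+(N-2)\partial_r,\]
and $H^{(1)}$ is independent of $\omega$ and $M$. In the basis
$e_n=(r-ia)^n(r+ia)^{n'}$ of $\mathcal P$, with $n'=N-1-n$, differentiation gives
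\begin{align*}
H^{(0)}e_n&=-2aq\,e_n,\\
H^{(2)}e_n&=\frac{i}{2a}\bigl[n(n-1)e_{n-2}-n(q-1)e_{n-1}
-n'(q+1)e_{n+1}-n'(n'-1)e_{n+2}\bigr].
\end{align*}
The spectrum of $H^{(0)}$ is simple. The roots $\Lambda_n(M)=-2aq\omega+O(1)$ of
$C$ are therefore given by non-degenerate perturbation theory in $1/\omega$.

The coefficients of $C$ are polynomials in $M$. They are real for $M>a$, and
hence for all real $M$. The substitution $r\to-r$ followed by complex conjugation
changes $M$ to $-M$ in $H_{-s}$. So $C$ is even in $M$, and so is each
$\Lambda_n(M)$. The first term depending on $M$ is then the second order term in
$H^{(2)}$:
\[\Lambda_n(M)-\Lambda_n(0)=\frac{M^2\delta_n}{\omega}+O(\omega^{-2}),\qquad
\delta_n=\sum_{k\ne n}\frac{H^{(2)}_{nk}H^{(2)}_{kn}}{4a(k-n)}.\]
Put $z(y)=(N^2-y^2)/4$, so that $n'(n+1)=z(q+1)$. The four terms of the sum give
\begin{align*}
32a^3\delta_n={}&-2\bigl[z(q+1)(q+1)^2-z(q-1)(q-1)^2\bigr]\\
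&+\bigl[z(q+1)z(q+3)-z(q-1)z(q-3)\bigr]\\
={}&-2(N^2q-2q^3-2q)+(q^3+3q-N^2q)\\
={}&q\,(5q^2-3N^2+7).
\end{align*}
Consequently
\begin{align*}
C(\Lambda_n(0))&=\prod_k\bigl(\Lambda_n(0)-\Lambda_k(M)\bigr)\\
&=-\frac{M^2\delta_n}{\omega}\,(4a\omega)^{N-1}(-1)^n\,n!\,n'!+O(\omega^{N-3}),
\end{align*}
which is the right hand side of \eqref{eq:asy}.

We now show that $\Lambda_n(0)$ is exponentially close to an angular eigenvalue.
Let $u_n=e_n+O(1/\omega)$ be the eigenpolynomial of $H_{-s}$ at $M=0$. By
\eqref{eq:conj}, the function
\[S_n(x)=e^{a\omega x}(1-x)^{(m-s)/2}(1+x)^{-(m+s)/2}\,u_n(-iax)\]
solves the angular equation exactly, with $\Lambda=\Lambda_n(0)$. It is regular
at $x=1$ because $m\ge s$.

Multiply $S_n$ by a fixed smooth cutoff equal to $1$ for $x\ge0$ and to $0$ for
$x\le-1/2$. The result lies in the domain of the self-adjoint operator
$\mathsf A_{-s}$. Its $L^2$ norm is at least a constant times $e^{a\omega/2}$, as
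one sees on the interval $[1/2,3/4]$. Applying $\mathsf A_{-s}-\Lambda_n(0)$ to it
gives a function supported in $[-1/2,0]$, of size $O(\omega)$. By the spectral
theorem there is an eigenvalue within $O(\omega e^{-a\omega/2})$ of
$\Lambda_n(0)$. Since $\partial C/\partial\Lambda=O(\omega^{N-1})$ in this range,
passing to that eigenvalue changes $C$ by an exponentially small amount.
\end{proof}

The sign of the leading term in \eqref{eq:asy} is that of $(-1)^{n+1}t_n$, where
$t_n=q(5q^2-3N^2+7)$ is a cubic polynomial in $n$. Its fourth difference
vanishes:
\[t_0-4t_1+6t_2-4t_3+t_4=0.\]
If the five numbers $(-1)^{n+1}t_n$, $0\le n\le4$, were all non-negative, they
would all vanish. This is impossible for a nonzero cubic. All five values of $n$
are available exactly when $N\ge5$. So for every $s>2$, every $m\ge s$ and every
sufficiently large $\omega$, there is an angular mode with $C<0$. This completes
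the proof of Theorem~\ref{th:spin}.

The low spins provide a check. For $N\le3$ all the $t_n$ vanish, in agreement
with the fact that $C$ is then independent of $M$. For $N=4$ they are
$-12,\,36,\,-36,\,12$, and the leading term of \eqref{eq:asy} is
$144M^2\omega^2$ for all four values of $n$. This is the well known mass term of
the gravitational Starobinsky constant. Spin two is the last case in which a
cubic can change sign often enough to keep all the leading terms positive.

\section*{Appendix}
We use Boyer--Lindquist coordinates, with $\Sigma=r^2+a^2\cos^2\vartheta$ and
$\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)$. The metric is
\[\begin{aligned}
ds^2={}&\Bigl(1-\frac{2Mr}{\Sigma}\Bigr)dt^2
+\frac{4Mar\sin^2\vartheta}{\Sigma}\,dt\,d\varphi
-\frac{\Sigma}{\Delta}dr^2-\Sigma\,d\vartheta^2\\
&-\Bigl(r^2+a^2+\frac{2Ma^2r\sin^2\vartheta}{\Sigma}\Bigr)\sin^2\vartheta\,d\varphi^2.
\end{aligned}\]
The first vector of the Kinnersley tetrad is
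$l=\Delta^{-1}[(r^2+a^2)\partial_t+a\partial_\varphi]+\partial_r$. In the form
given by Bini, Cherubini, Jantzen and Ruffini \cite{Bini}, the vacuum Teukolsky
equation is
\begin{equation}\label{eq:teuk}
\mathsf T_s\psi=\bigl[(\nabla^i+s\Gamma^i)(\nabla_i+s\Gamma_i)-4s^2\Psi_2\bigr]\psi=0,
\end{equation}
where $\Psi_2=-M/(r-ia\cos\vartheta)^3$ and
\begin{equation}\label{eq:gamma}
\Sigma\,\Gamma=2r\partial_t-(r-M)\,l
+i\cos\vartheta\Bigl(a\partial_t-\frac{1}{\sin^2\vartheta}\partial_\varphi\Bigr).
\end{equation}
In particular $\mathsf T_s^t=\mathsf T_{-s}$.

For spin weight $\sigma$, put $\psi=e^{-i\omega t+im\varphi}S(x)R(r)$, with
$x=\cos\vartheta$ and $m-\sigma\in\mathbb Z$. Let $K=(r^2+a^2)\omega-am$ and
$\Lambda=\lambda+\sigma(\sigma+1)$, where $\lambda$ is the separation constant of
\cite{Teuk}. In the formulae below a prime denotes $\partial_r$. With
$w=\Delta^{(1+\sigma)/2}R$, the radial equation is
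\begin{equation}\label{eq:normal}
w''+\Bigl[\frac{(K-i\sigma\Delta'/2)^2+M^2-a^2}{\Delta^2}
+\frac{4i\sigma\omega r+\sigma^2-\Lambda}{\Delta}\Bigr]w=0.
\end{equation}
For real parameters, complex conjugation reverses the sign of $\sigma$ in it.
Alternatively, put $R=\Phi u$ with $\Phi=\exp\bigl(i\int_{r_0}^rK\,dr/\Delta\bigr)$
and a fixed $r_0>r_+$. Then $H_\sigma u=\Lambda u$, where
\begin{equation}\label{eq:H}
H_\sigma=\Delta\partial_r^2+\bigl[(\sigma+1)\Delta'+2iK\bigr]\partial_r
+i(2\sigma+1)K'+\sigma(\sigma+1).
\end{equation}

The angular equation is $\mathsf A_\sigma S=\Lambda S$, where $c=a\omega$ and
\[\mathsf A_\sigma=-\partial_x(1-x^2)\partial_x+\frac{(m+\sigma x)^2}{1-x^2}
+c^2(1-x^2)-2cm+2c\sigma x+\sigma^2.\]
With regularity at the poles, this operator is self-adjoint on $L^2(-1,1)$ for
real $c$. Its eigenvalues are simple and analytic in $c$. At $c=0$ they equal
$\ell(\ell+1)$, with $\ell\ge\max(|m|,|\sigma|)$. Finally, for
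$\gamma=e^{cx}(1-x)^{(\sigma+m)/2}(1+x)^{(\sigma-m)/2}$, substitution gives
\begin{equation}\label{eq:conj}
\begin{aligned}
\gamma^{-1}\mathsf A_\sigma\gamma={}&-(1-x^2)\partial_x^2
+2\bigl[(\sigma+1)x+m-c(1-x^2)\bigr]\partial_x\\
&+2(2\sigma+1)cx+\sigma(\sigma+1).
\end{aligned}
\end{equation}
This is the operator \eqref{eq:H} with $M=0$ and $r=-iax$.

\begin{thebibliography}{99}
\bibitem{CCH} P.~Candelas, P.~Chrzanowski and K.~W. Howard, \emph{Phys. Rev.}
\textbf{D24}, 297 (1981).
\bibitem{IZ} C.~Iuliano and J.~Zahn, \emph{Canonical quantization of Teukolsky
fields on Kerr background}, arXiv:2307.07467.
\bibitem{HK} D.~H\"afner and C.~K.~M. Klein, \emph{The Unruh state for bosonic
Teukolsky fields on subextreme Kerr spacetimes}, arXiv:2602.09796.
\bibitem{Teuk} S.~A. Teukolsky, \emph{ApJ} \textbf{185}, 635 (1973).
\bibitem{PL} Z.~Perj\'es and \'A.~Luk\'acs, \emph{Canonical quantization and black
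hole perturbations}, arXiv:gr-qc/0503108.
\bibitem{Wald} R.~M. Wald, \emph{Phys. Rev. Lett.} \textbf{41}, 203 (1978).
\bibitem{Toth} G.~Zs. T\'oth, \emph{Noether currents for the Teukolsky Master
Equation}, arXiv:1801.04710.
\bibitem{RSS} M.~J. Rodr\'iguez, L.~Santoni and A.~R. Solomon, \emph{Love numbers
of black holes and compact objects}, arXiv:2604.08653.
\bibitem{Khav} I.~Khavkine, \emph{Presymplectic current and the inverse problem of
the calculus of variations}, arXiv:1210.0802.
\bibitem{SS} A.~Sharapov and D.~Shcherbatov, \emph{On auxiliary fields and
Lagrangians for relativistic wave equations}, arXiv:2308.02074.
\bibitem{CT} M.~Casals and R.~Teixeira da Costa, \emph{The Teukolsky--Starobinsky
constants: facts and fictions}, arXiv:2102.06734.
\bibitem{Bjork} J.-E. Bj\"ork, \emph{Rings of Differential Operators},
North-Holland, 1979, Chapters 2 and 3.
\bibitem{KO} M.~Kashiwara and T.~Oshima, \emph{Ann. Math.} \textbf{106}, 145 (1977).
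\bibitem{DS} A.~D'Agnolo and P.~Schapira, \emph{J. Funct. Anal.} \textbf{139}, 349
(1996).
\bibitem{KMW} E.~G. Kalnins, W.~Miller and G.~C. Williams, \emph{J. Math. Phys.}
\textbf{30}, 2925 (1989).
\bibitem{Fiz} P.~P. Fiziev, \emph{Phys. Rev.} \textbf{D80}, 124001 (2009); see also
arXiv:0904.0245.
\bibitem{Olver} F.~W.~J. Olver, \emph{Asymptotics and Special Functions}, Academic
Press, 1974, Chapter 7.
\bibitem{Unruh} W.~G. Unruh, \emph{Phys. Rev.} \textbf{D10}, 3194 (1974).
\bibitem{Buch} H.~A. Buchdahl, \emph{Nuovo Cim.} \textbf{10}, 96 (1958).
\bibitem{Bini} D.~Bini, C.~Cherubini, R.~T. Jantzen and R.~Ruffini, \emph{Prog.
Theor. Phys.} \textbf{107}, 967 (2002).
\end{thebibliography}
\end{document}
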